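\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{\bf Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[Lower tail large deviations for sums and products]{Lower tail large deviations of the largest eigenvalue of sums and products of random matrices}
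\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_N$ and $B_N$ be bounded self-adjoint matrices with arbitrary limiting spectral measures, and let $U$ be Haar distributed on the orthogonal or unitary group. We determine the exponential rate, at speed $N^2$, of the probability that the largest eigenvalue of $A_N+UB_NU^*$ falls below its typical value. We obtain the same result for products of positive matrices. The rate function consists of two logarithmic energies and the supremum of an explicit concave local functional, and the orthogonal rate is exactly half of the unitary one. The proof writes the probability as a ratio of two eigenvalue densities and rests on a stability estimate for iterated rank one perturbations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large deviations of an $N\times N$ random matrix occur at two speeds. Raising the largest eigenvalue costs $e^{-\Theta(N)}$, whereas lowering it displaces a positive fraction of the spectrum and costs $e^{-\Theta(N^2)}$. Both are well understood for the classical invariant ensembles. See \cite{BAG97,BDG01,AGZ10} for the large deviation principles (LDPs) of the spectral measure and of the largest eigenvalue, and \cite{DM08,VMB07} for the lower tail, which is computed by placing a hard wall in a Coulomb gas. Much less is known when the eigenvalues do not form a Coulomb gas.

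In this paper we study the basic models of this kind,
\begin{equation}\label{eq:models}
A_N+UB_NU^*\qquad\text{and}\qquad A_N^{1/2}UB_NU^*A_N^{1/2}.
\end{equation}
Here $A_N,B_N$ are deterministic and self-adjoint, and positive definite in the second model. The matrix $U$ is Haar distributed on the orthogonal group ($\beta=1$) or on the unitary group ($\beta=2$).

The upper tail of the largest eigenvalue of the sum was obtained by Guionnet and Ma\"ida \cite{GM20}; see Mergny and Potters \cite{MP22} for sums and products in the physics literature. These results are at speed $N$, where the lower tail has infinite rate. At speed $N^2$, Belinschi, Guionnet and Huang \cite{BGH22} proved a large deviation upper bound for the spectral measure of the sum. They matched it for the measures that can be reached by tilting with a spherical integral. For $\beta=2$, Narayanan and Sheffield \cite{NS24} proved an LDP for the spectral measure, whose rate involves the surface tension of random hives and is not explicit. To our knowledge, the lower tail rate of the largest eigenvalue in \eqref{eq:models} has not been determined for general spectra. For $\beta=1$, even its existence was open. We solve this problem for both groups.

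Both lower tails are instances of one confinement probability. For nondecreasing vectors $a,c\in\R^N$, set
\[
p_N(a,c)=\PP\bigl(U\diag(a)U^*\preceq\diag(c)\bigr),\qquad
\Lambda_N(a,c)=-\frac1{\beta N^2}\log p_N(a,c).
\]
For positive vectors, $p_N$ is the probability that one centered ellipsoid fits into another after a random rotation. Our argument has three parts.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item The probability $p_N(a,c)$ is a ratio of two densities at $c$: that of the spectrum of $\diag(a)+W$, with $W$ a suitable Wishart matrix, and that of a free Coulomb gas.
\item The spectrum of $\diag(a)+W$ is produced by about $N$ rank one steps. They are driven by independent Gamma variables through a map that does not depend on $\beta$. We show that this map sees only local averages of the noise, with no regularity assumption on the spectrum.
\item The cost of a given noise is a logarithmic energy, and a sharp inequality for Cauchy determinants identifies its continuum limit.
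\end{enumerate}

We now define the rate function. A vector $a\in\R^N$ is identified with the step function $s\mapsto a_{\lceil Ns\rceil}$ on $(0,1)$. A compactly supported probability measure is identified with its quantile function. For a bounded nondecreasing function $a$ on $(0,1)$, let
\[
\Sigma(a)=\int_0^1\!\!\int_0^1\log|a(s)-a(s')|\,\dd s\,\dd s'.
\]
For $u,v>0$ let
\begin{equation}\label{eq:L}
\cL(u,v)=\log\Bigl(\frac{u+v}{\pi}\sin\frac{\pi u}{u+v}\Bigr),
\end{equation}
and put $\cL=-\infty$ if $uv=0$. Let $\cX(a,c)$ be the set of bounded functions $X(t,s)$ on $(0,1)^2$ such that
\[
\partial_tX\ge0,\qquad (\partial_s-\partial_t)X\ge0
\]
as distributions, with $L^1$ traces $a$ on $\{t=0\}$ and $c$ on $\{t=1\}$. Denote by $u_X,v_X$ the densities of the absolutely continuous parts of these two measures. Define
\[
\cS(X)=\iint_{(0,1)^2}\cL(u_X,v_X)\,\dd t\,\dd s,\qquad
\cS(a,c)=\sup_{X\in\cX(a,c)}\cS(X),
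\]
with $\sup\emptyset=-\infty$. When $\Sigma(a)$ and $\Sigma(c)$ are finite, put
\begin{equation}\label{eq:I0}
\cI_0(a,c)=\frac14\bigl(\Sigma(a)+\Sigma(c)+1\bigr)-\frac12\,\cS(a,c).
\end{equation}
To include singular measures such as those with atoms, write $\iota(s)=s$ and set
\begin{equation}\label{eq:I}
\cI(a,c)=\lim_{\eps\downarrow0}\cI_0(a+\eps\iota,c+\eps\iota).
\end{equation}

\begin{theorem}\label{thm:conf}
Let $\beta\in\{1,2\}$ and suppose that $(a^N,c^N)$ satisfies Assumption \ref{ass:main} with limit $(a,c)$. Then the limit \eqref{eq:I} exists in $[0,\infty)$ and
\[
\lim_{N\to\infty}\frac1{\beta N^2}\log p_N(a^N,c^N)=-\cI(a,c).
\]
If $\Sigma(a)$ and $\Sigma(c)$ are finite, then $\cI(a,c)=\cI_0(a,c)$.
\end{theorem}

Assumption \ref{ass:main} is given in Section \ref{se:conf}. It asks for bounded convergent spectra, and for the necessary condition $a^N\le c^N$ to hold with some room.

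Return to \eqref{eq:models}. Let $a^N,b^N$ be the eigenvalues of $A_N,B_N$ in nondecreasing order. Assume that they are uniformly bounded and that the spectral measures converge weakly to $\mu_A,\mu_B$, with quantile functions $a,b$. Set
\begin{equation}\label{eq:xstar}
x_*=\lim_{\eps\downarrow0}\limsup_{N\to\infty}\max\{a_i^N+b_j^N:\ i+j\le(1+\eps)N\}.
\end{equation}
Define $x_*^\times$ in the same way with $a_i^Nb_j^N$ in place of $a_i^N+b_j^N$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $\beta\in\{1,2\}$.
\begin{itemize}
\item[(i)] For every $x>x_*$,
\[
\lim_{N\to\infty}\frac1{\beta N^2}\log\PP\bigl(\lambda_{\max}(A_N+UB_NU^*)\le x\bigr)=-I(x),
\]
where $I(x)=\cI\bigl(a,\,x-b(1-\cdot)\bigr)$. On $(x_*,\infty)$ the function $I$ is finite, convex and nonincreasing. It vanishes exactly when $x\ge\max\operatorname{supp}(\mu_A\boxplus\mu_B)$.
\item[(ii)] Suppose that all the eigenvalues lie in a fixed compact subset of $(0,\infty)$. For every $x>x_*^\times$,
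\[
\lim_{N\to\infty}\frac1{\beta N^2}\log\PP\bigl(\lambda_{\max}(A_N^{1/2}UB_NU^*A_N^{1/2})\le x\bigr)=-I^\times(x),
\]
where $I^\times(x)=\cI\bigl(a,\,x/b(1-\cdot)\bigr)<\infty$. It vanishes exactly when $x\ge\max\operatorname{supp}(\mu_A\boxtimes\mu_B)$.
\end{itemize}
\end{theorem}

\begin{remark}
The measures $\mu_A,\mu_B$ may have atoms and disconnected supports, and outliers enter only through the threshold. A threshold is unavoidable, because Weyl's inequality gives
\[
\lambda_{\max}(A_N+UB_NU^*)\ge\max_i\,(a_i^N+b_{N+1-i}^N)
\]
for every $U$. If there are no outliers and one of the two supports is an interval, the right side converges to $x_*$. The event in (i) is then eventually empty for $x<x_*$, so only the point $x=x_*$ is left undecided. We do not claim a full LDP for the spectral measure of \eqref{eq:models}, nor a closed form for the supremum $\cS(a,c)$.
\end{remark}

\begin{remark}
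The function $\cL$ is not new. Up to normalization it is the surface tension of the bead model \cite{Sun18}, a limit of the lozenge surface tension \cite{CKP01}. It appears for free compressions in \cite{ST22} and for uniform Gelfand--Tsetlin patterns in \cite{JP24}. Uniform patterns correspond to $\beta=2$. Discrete analogs with a general parameter are treated in \cite{GH24} by a dynamical method. We use none of these results. Our contributions are the reduction of the lower tail to a pattern problem, the stability estimate (Lemma \ref{le:stab}) that removes the dependence on $\beta$, and the passage from weak neighborhoods to the hard constraint (Proposition \ref{pr:transfer}).
\end{remark}

The rest of the paper proceeds as follows. Section \ref{se:prelim} collects facts on rank one perturbations and proves the stability estimate. Theorem \ref{thm:conf} is proved in Section \ref{se:conf}, and Section \ref{se:ex} contains an example. Theorem \ref{thm:main} is deduced in Section \ref{se:main}. The convergence of the discrete energy, which is purely deterministic, is established in Appendix \ref{app:energy}.

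\section{General theory and an example}

We begin with notation. We write $\|x\|$ for the $L^1(0,1)$ norm and $\langle x\rangle$ for the mean. Unless stated otherwise, vectors and functions converge in this norm. For uniformly bounded nondecreasing vectors, this is the same as weak convergence of the empirical measures. Put
\[
\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad \Sigma_N(x)=\frac2{N^2}\log\Delta(x).
\]
Call $x\in\R^N$ \emph{$\eps$-separated} if $x_{i+1}-x_i\ge\eps/N$ for all $i$.

Suppose that $x^N\to c$ with $c$ bounded. Then
\begin{equation}\label{eq:usc}
\limsup_{N\to\infty}\Sigma_N(x^N)\le\Sigma(c),
\end{equation}
because $\log|r|$ is the decreasing limit of the Lipschitz functions $\log\max(|r|,\delta)$. For the same reason $\Sigma$ is upper semicontinuous. If the $x^N$ are also uniformly bounded and $\eps$-separated, then $\Sigma_N(x^N)\to\Sigma(c)$ by dominated convergence.

The function $e^{\cL}$ is nonnegative, concave and homogeneous of degree one on the quadrant. Hence $\cL$ is concave, upper semicontinuous and nondecreasing in each variable. Moreover $\cL(u,v)\le\log u$. In particular, $\cS(a,c)$ is concave in $(a,c)$.

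\subsection{Preliminaries on rank one perturbations}\label{se:prelim}

Let $x\in\R^N$ be strictly increasing and $q\in(0,\infty)^N$. Let $y=\Phi(x,q)$ be the ordered spectrum of $\diag(x)+ww^{\mathsf T}$, where $w_i=\sqrt{q_i}$. Then
\begin{equation}\label{eq:secular}
\prod_{i=1}^N\frac{z-y_i}{z-x_i}=1-\sum_{i=1}^N\frac{q_i}{z-x_i}.
\end{equation}
It follows that $\Phi(x,\cdot)$ is a bijection onto the vectors $y$ with $x_1<y_1<x_2<\dots<x_N<y_N$. Comparing residues and the behavior at infinity gives
\begin{equation}\label{eq:qW}
|q|_1:=\sum_iq_i=\sum_i(y_i-x_i),\qquad
\sum_i\log q_i=\cW(x,y)+\log\frac{\Delta(y)}{\Delta(x)},
\end{equation}
where
\[
\cW(x,y)=\log\frac{\prod_{i,j}|y_j-x_i|}{\Delta(x)\Delta(y)}.
\]

Throughout, $n=N+2-\beta$. A \emph{pattern} is a sequence $x=(x^0,\dots,x^n)$ with $x^k=\Phi(x^{k-1},q^k)$. The array $q=(q_i^k)$ is its \emph{noise}. Define
\[
\cS_N(x)=\frac1{N^2}\sum_{k=1}^n\bigl(\cW(x^{k-1},x^k)+N\log N\bigr),\qquad
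H(q)=\frac\beta2\sum_{k,i}h(Nq_i^k),
\]
where $h(r)=r-1-\log r$. By \eqref{eq:qW},
\begin{equation}\label{eq:cost}
\frac{H(q)}{\beta N^2}=\frac12\langle x^n-x^0\rangle-\frac n{2N}+\frac14\Sigma_N(x^0)-\frac14\Sigma_N(x^n)-\frac12\cS_N(x).
\end{equation}

The next lemma links $p_N$ to random patterns. The description of rank one steps by Gamma weights is classical; see \cite{FR05}.

\begin{lemma}\label{le:density}
Let $a\in\R^N$ be strictly increasing. Let $x$ be the pattern with $x^0=a$ whose noise consists of independent Gamma variables of shape $\beta/2$ and mean $1/N$. Then $x^n$ has a density $f_a$ on $\{c_1<\dots<c_N\}$, and
\begin{equation}\label{eq:density}
\frac1{\beta N^2}\log f_a(c)=-\Lambda_N(a,c)+\frac12\Sigma_N(c)-\frac12\langle c-a\rangle+\frac34+o(1),
\end{equation}
where the $o(1)$ depends only on $N$ and $\beta$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_n$ be independent Gaussian vectors, real if $\beta=1$ and complex if $\beta=2$, with covariance $N^{-1}\mathrm{Id}$. Put $M_k=\diag(a)+\sum_{j\le k}g_jg_j^*$. Given $M_{k-1}$, the squared moduli of the coordinates of $g_k$ in an eigenbasis of $M_{k-1}$ are independent, with the stated Gamma law. So the spectra of $M_0,\dots,M_n$ have the law of $x$.

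The Wishart matrix $W=M_n-M_0$ has density proportional to
\[
\mathbf 1_{\{W\succ0\}}(\det W)^{\beta(n-N+1)/2-1}e^{-\beta N\Tr W/2},
\]
and our choice of $n$ makes the exponent of $\det W$ zero. Weyl's integration formula now gives
\[
f_a(c)=Z_N^{-1}\,p_N(a,c)\,\Delta(c)^\beta e^{-\frac{\beta N}2\sum_i(c_i-a_i)},
\]
with $Z_N$ independent of $a$. This formula for the spectral density of $M_n$ is valid for $a=0$ as well. There it identifies $Z_N$ as the Laguerre form of Selberg's integral \cite[Corollary 2.5.9]{AGZ10}:
\[
Z_N=\frac1{N!}\Bigl(\frac{\beta N}2\Bigr)^{-N-\beta N(N-1)/2}\prod_{j=1}^N\frac{\Gamma(1+j\beta/2)\,\Gamma(1+(j-1)\beta/2)}{\Gamma(1+\beta/2)}.
\]
Stirling's formula yields $\log Z_N=-\frac34\beta N^2+O(N\log N)$.
\end{proof}

We turn to the stability estimate. For $q,q'\in\R^N$ let
\[
|q-q'|_*=\max_{m\le N}\Bigl|\sum_{i\le m}(q_i-q_i')\Bigr|.
\]
This norm is insensitive to microscopic oscillations of the noise.

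\begin{lemma}\label{le:stab}
For every $R\ge1$ there is a function $\omega_R$ with $\omega_R(\delta)\to0$ as $\delta\downarrow0$ such that the following holds for all $N$. Let $x,x'$ be patterns with the same initial row and with noises $q,q'$. Suppose that all entries of $x$ lie in $[-R,R]$, and that for every $k$,
\[
|q^k|_1\le R,\qquad |q'^k|_1\le R,\qquad |q^k-q'^k|_*\le\delta.
\]
Then $\|x^n-x'^n\|\le\omega_R(\delta)$.
\end{lemma}

\begin{proof}
Let $\psi$ be the convex function with $\psi(0)=0$ and $\psi'(r)=\max(-1,\min(1,r))$. We consider one step and drop the index $k$. Write
\[
y=\Phi(x,q),\qquad \tilde y=\Phi(x,q'),\qquad y'=\Phi(x',q').
\]
By Lidskii's theorem \cite[Theorem III.4.1]{Bha97}, the difference of the ordered spectra of two Hermitian matrices is majorized by the spectrum of their difference. Hence
\begin{equation}\label{eq:lidskii}
\sum_i\psi(\tilde y_i-y_i')\le\sum_i\psi(x_i-x_i').
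\end{equation}

Let $\xi$ and $\tilde\xi$ be the indicator functions of $\bigcup_i[x_i,y_i]$ and $\bigcup_i[x_i,\tilde y_i]$. Both vanish outside $[-R,2R]$. Put $x_{N+1}=\infty$. Let $\zeta(t)=y_i'$ for $t\in[x_i,x_{i+1})$, and $\zeta(t)=y_1'$ for $t<x_1$. Since $y_i$ and $\tilde y_i$ both lie in $[x_i,x_{i+1})$,
\[
\sum_i\bigl(\psi(y_i-y_i')-\psi(\tilde y_i-y_i')\bigr)=\int_{-R}^{2R}\psi'(t-\zeta(t))\,(\xi-\tilde\xi)(t)\,\dd t.
\]
The function $\zeta$ is nondecreasing, and truncating it to $[-R-1,2R+1]$ does not change the integrand. So $\psi'(t-\zeta(t))$ is bounded by $1$ and has variation at most $8R$ on $[-R,2R]$. Integrating by parts and using \eqref{eq:lidskii}, we obtain
\begin{equation}\label{eq:onestep}
\sum_i\psi(y_i-y_i')\le\sum_i\psi(x_i-x_i')+9R\,D,\qquad D=\sup_t\Bigl|\int_{-R}^t(\xi-\tilde\xi)\Bigr|.
\end{equation}

We claim that $D\to0$ as $\delta\to0$, uniformly in $N,x,q,q'$. This is the continuity of the Markov--Krein correspondence \cite{Ker98}, and we include the argument. By \eqref{eq:secular},
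\[
\exp\Bigl(-\int\frac{\xi(t)}{z-t}\,\dd t\Bigr)=1-\sum_i\frac{q_i}{z-x_i},
\]
and likewise for $\tilde\xi$ and $q'$. For $|z|\ge3R$, summation by parts shows that the two right sides differ by $O(\delta)$. Take any sequence of data with $\delta\to0$, and pass to a subsequence along which $\xi$ and $\tilde\xi$ converge weakly-$*$ in $L^\infty[-R,2R]$. The two limits have the same Cauchy transform near infinity, so they coincide. The primitives of $\xi-\tilde\xi$ are $1$-Lipschitz, and therefore tend to zero uniformly. This proves the claim.

Summing \eqref{eq:onestep} over the $n\le2N$ steps shows that $N^{-1}\sum_i\psi(x_i^n-x_i'^n)\to0$ uniformly as $\delta\to0$. The lemma follows from $|r|\le\sqrt{2\psi(r)}+2\psi(r)$ and the Cauchy--Schwarz inequality.
\end{proof}

Call $X$ \emph{regular} if it is smooth on $[0,1]^2$ and $u_X,v_X>0$ there. The following proposition is proved in Appendix \ref{app:energy}.

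\begin{proposition}\label{pr:energy}
Let $a,c$ be bounded and nondecreasing.
\begin{itemize}
\item[(i)] If a sequence of patterns satisfies $x^0\to a$ and $x^n\to c$, then $\limsup_N\cS_N(x)\le\cS(a,c)$.
\item[(ii)] If $X$ is regular, then $x_i^k=X(k/n,i/N)$ is a pattern for large $N$, and $\cS_N(x)\to\cS(X)$.
\item[(iii)] If $X\in\cX(a,c)$ and $\cS(X)>-\infty$, there are regular $X_\eta$ such that, as $\eta\downarrow0$, $X_\eta(0,\cdot)\to a$, $X_\eta(1,\cdot)\to c$ and $\liminf\cS(X_\eta)\ge\cS(X)$.
\end{itemize}
\end{proposition}

\subsection{Confinement probability with general spectra}\label{se:conf}

\begin{assumption}\label{ass:main}\rm
The vectors $a^N,c^N\in\R^N$ are nondecreasing, and the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} They are uniformly bounded, $a^N\to a$ and $c^N\to c$.
\item\label{A2} There is $\eps_0>0$ such that, for large $N$, $a_i^N\le c_j^N-\eps_0$ whenever $i\le j+\eps_0N$.
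\end{enumerate}
\end{assumption}

The probability $p_N(a,c)$ decreases in $a$ and increases in $c$. It is unchanged when the same constant is added to both. We also need to compare different dimensions.

\begin{lemma}\label{le:surgery}
\begin{itemize}
\item[(i)] Deleting the largest entry of both $a$ and $c$ does not decrease $p_N(a,c)$. The same holds for the smallest entries.
\item[(ii)] Let $|a_i|\le R$ for all $i$ and let $0<\eps\le R$. Suppose that $\hat a,\hat c$ are obtained from $a,c$ by deleting $M$ pairs of entries $(a_{i_l},c_{j_l})$ with $a_{i_l}\le c_{j_l}$. Then, with $p_0=1$,
\[
p_N(a,c+\eps)\ge\Bigl(\frac{\eps}{18R}\Bigr)^{\beta NM}p_{N-M}(\hat a,\hat c).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The inequality $U\diag(a)U^*\preceq\diag(c)$ passes to the upper left corners of size $N-1$. The corner on the left has a conjugation invariant law. By Cauchy interlacing, its ordered eigenvalues dominate $a_1,\dots,a_{N-1}$. The first claim follows by conditioning on these eigenvalues. The second follows by exchanging $(a,c)$ with $(-c,-a)$.

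(ii) Order the bases so that the deleted pairs occupy the last $M$ places. Write $U=(U_1,U_2)$ and $\mathrm{Id}=(E_1,E_2)$, where $U_2,E_2$ have $M$ columns. Let $\eta=\eps/(6R)$ and $G=\{\|U_2-E_2\|_{\rm op}\le\eta\}$. The orthonormal $M$-frames lie in the unit ball of a normed space of real dimension $\beta NM$. They are thus covered by $(3/\eta)^{\beta NM}$ balls of radius $\eta$ centered at frames. All these balls have the same probability, so $\PP(G)\ge(\eta/3)^{\beta NM}$.

On $G$ we have $\|E_2^*U_1\|_{\rm op}=\|(E_2-U_2)^*U_1\|_{\rm op}\le\eta$. Hence $E_1^*U_1$ is within $\eta^2$ of its unitary polar factor $O$, and $\|U-O\oplus\mathrm{Id}\|_{\rm op}\le3\eta$. By right invariance, $O$ is Haar distributed conditionally on $G$. If $G$ occurs and $O\diag(\hat a)O^*\preceq\diag(\hat c)$, then $U\diag(a)U^*\preceq\diag(c)+6R\eta$.
\end{proof}

Theorem \ref{thm:conf} follows from three propositions. The first two are local large deviation bounds. In the second one we have no control over which approximating sequences are produced.

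\begin{proposition}\label{pr:upper}
Assume \ref{A1}, and suppose that $a^N,c^N$ are $\eps$-separated for some $\eps>0$. Then $\liminf_N\Lambda_N(a^N,c^N)\ge\cI_0(a,c)$.
\end{proposition}

\begin{proposition}\label{pr:lower}
Let $a,c$ be bounded and nondecreasing, with $\Sigma(a),\Sigma(c)$ finite. There are nondecreasing vectors $\tilde a^N\to a$ and $\tilde c^N\to c$ such that $\limsup_N\Lambda_N(\tilde a^N,\tilde c^N)\le\cI_0(a,c)$.
\end{proposition}

The third one transfers the bound to the given sequences.

\begin{proposition}\label{pr:transfer}
Under Assumption \ref{ass:main}, let $\tilde a^N\to a$ and $\tilde c^N\to c$ be nondecreasing vectors. Then for every $\eps>0$,
\[
\limsup_{N\to\infty}\Lambda_N(a^N,c^N+\eps)\le\limsup_{N\to\infty}\Lambda_N(\tilde a^N,\tilde c^N).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:conf}]
Let $\underline\Lambda(y)$ and $\overline\Lambda(y)$ be the lower and upper limits of $\Lambda_N(a^N,c^N+y)$. Put
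\[
J_\eps(y)=\cI_0(a+\eps\iota,\,c+\eps\iota+y).
\]
This is a convex function of $y$, since $\Sigma$ is translation invariant and $\cS$ is concave. Let $\iota_i^N=i/N$ and $\Lambda_N^\eps(y)=\Lambda_N(a^N+\eps\iota^N,c^N+\eps\iota^N+y)$. Monotonicity gives
\[
\Lambda_N^\eps(y+\eps)\le\Lambda_N(a^N,c^N+y)\le\Lambda_N^\eps(y-\eps).
\]
Apply Proposition \ref{pr:upper} on the left. On the right, apply Propositions \ref{pr:lower} and \ref{pr:transfer} to $(a^N+\eps\iota^N,c^N+\eps\iota^N+y-2\eps)$. This pair satisfies Assumption \ref{ass:main} when $y\ge-\eps_0/2$ and $\eps<\eps_0/6$. For such $y$ and $\eps$ we obtain
\begin{equation}\label{eq:sandwich}
J_\eps(y+\eps)\le\underline\Lambda(y)\le\overline\Lambda(y)\le J_\eps(y-2\eps).
\end{equation}

By Lemma \ref{le:surgery}(ii) with $M=N$, there is $C<\infty$ such that $0\le\underline\Lambda\le\overline\Lambda\le C$ on $[-\eps_0/2,\infty)$. So \eqref{eq:sandwich} gives $0\le J_\eps\le C$ on $[-\eps_0/4,\eps_0/4]$ for small $\eps$. By convexity, the $J_\eps$ are uniformly Lipschitz near $0$. Taking $y=0$ in \eqref{eq:sandwich} and letting $\eps\downarrow0$, we conclude that
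\[
\underline\Lambda(0)=\overline\Lambda(0)=\lim_{\eps\downarrow0}J_\eps(0).
\]

Suppose now that $\Sigma(a),\Sigma(c)$ are finite. By monotone convergence $\Sigma(a+\eps\iota)\to\Sigma(a)$, and likewise for $c$. Adding $\eps s$ to a surface shows that $\cS(a+\eps\iota,c+\eps\iota)$ is nondecreasing in $\eps$ and at least $\cS(a,c)$. Call its limit $S$; it is finite by the previous paragraph. Parts (ii) and (iii) of Proposition \ref{pr:energy} and a diagonal argument give patterns with $x^0\to a$, $x^n\to c$ and $\liminf\cS_N(x)\ge S$. By part (i), $S\le\cS(a,c)$. Hence $\cI(a,c)=\cI_0(a,c)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:upper}]
Let $x$ be the random pattern of Lemma \ref{le:density} started at $a^N$, and let
\[
G=\Bigl\{x^n\in\prod_{i=1}^N\Bigl[c_i^N,\,c_i^N+\frac{\eps}{2N}\Bigr]\Bigr\}.
\]
The points of this box are $\eps/2$-separated and dominate $c^N$. Its volume is $e^{O(N\log N)}$. So \eqref{eq:density} gives
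\begin{equation}\label{eq:Glow}
\frac1{\beta N^2}\log\PP(G)\ge-\Lambda_N(a^N,c^N)+\frac12\Sigma(c)-\frac12\langle c-a\rangle+\frac34+o(1).
\end{equation}

We now bound $\PP(G)$ from above. By interlacing, there is a constant $R\ge1$ such that, on $G$, all entries of $x$ lie in $[-R,R]$ and $|q^k|_1\le R$ for all $k$. Let $\delta=N^{-1/2}$. For each $k$, cut $\{1,\dots,N\}$ just before and just after every index at which the partial sums of $q^k$ reach or cross a multiple of $\delta$. This yields at most $L=\lfloor2R/\delta\rfloor+1$ intervals. Each of them is a singleton or has $q^k$-mass at most $\delta$.

Let $\bar q^k$ be obtained by averaging $q^k$ over each interval. Then $|\bar q^k|_1=|q^k|_1$ and $|q^k-\bar q^k|_*\le\delta$. By Lemma \ref{le:stab}, on $G$ the array $\bar q$ belongs to the set $\mathcal Q_N$ of noises whose pattern, started at $a^N$, ends within $\omega_R(\delta)+\eps/N$ of $c^N$.

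Let $\bar\gamma$ be the average of $m$ independent Gamma variables of shape $\beta/2$ and mean one. Chernoff's bound gives $\PP(\frac\beta2mh(\bar\gamma)\ge t)\le2e^{-t}$. With $\theta=1-1/N$, it follows that
\[
\E\exp\bigl(\theta\tfrac\beta2mh(\bar\gamma)\bigr)\le\frac2{1-\theta}=2N.
\]
For each $k$ there are at most $N^L$ partitions into at most $L$ intervals. A union bound over the partitions and Markov's inequality therefore give
\[
\PP(G)\le(2N^2)^{Ln}\exp\Bigl(-\theta\inf_{\mathcal Q_N}H\Bigr),
\]
and the prefactor is $e^{o(N^2)}$.

Every sequence of noises in $\mathcal Q_N$ has patterns with $x^0\to a$ and $x^n\to c$, and $\Sigma_N(a^N)\to\Sigma(a)$. By \eqref{eq:cost}, \eqref{eq:usc} and Proposition \ref{pr:energy}(i),
\[
\limsup_{N\to\infty}\frac{\log\PP(G)}{\beta N^2}\le-\frac12\langle c-a\rangle+\frac12-\frac14\Sigma(a)+\frac14\Sigma(c)+\frac12\cS(a,c).
\]
Comparison with \eqref{eq:Glow} completes the proof.
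\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lower}]
We may assume $\cS(a,c)>-\infty$. By Proposition \ref{pr:energy}(iii), the upper semicontinuity of $\Sigma$ and a diagonal argument, it suffices to prove the following. If $X$ is regular with boundary values $a,c$, then there are $\tilde a^N\to a$ and $\tilde c^N\to c$ with
\begin{equation}\label{eq:goal}
\limsup_{N\to\infty}\Lambda_N(\tilde a^N,\tilde c^N)\le\frac14\bigl(\Sigma(a)+\Sigma(c)+1\bigr)-\frac12\cS(X).
\end{equation}

Let $\bar x$ be the pattern of Proposition \ref{pr:energy}(ii) and $\bar q$ its noise. Take $\tilde a^N=\bar x^0$. Choose $R\ge1$ bounding the entries of $\bar x$ and all $|\bar q^k|_1$. Let $\tilde\PP$ be the law under which $q_i^k=\bar q_i^k\gamma_i^k$, with $\gamma_i^k$ independent Gamma variables of shape $\beta/2$ and mean one. The law $\PP$ of Lemma \ref{le:density} satisfies
\begin{equation}\label{eq:RN}
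\frac{\dd\PP}{\dd\tilde\PP}=\exp\Bigl(-H(\bar q)-\frac\beta2\sum_{k,i}(N\bar q_i^k-1)(\gamma_i^k-1)\Bigr).
\end{equation}

Put $\delta=N^{-1/8}$ and $J_k=\{i:\bar q_i^k>N^{-1/2}\}$, so that $|J_k|\le R\sqrt N$. Let $G_k$ be the event that $|\gamma_i^k-1|\le\delta$ for all $i\in J_k$, and that
\[
\max_m\Bigl|\sum_{i\le m,\ i\notin J_k}\bar q_i^k(\gamma_i^k-1)\Bigr|\le\delta,\qquad
\Bigl|\sum_{i\notin J_k}(\gamma_i^k-1)\Bigr|\le\delta N.
\]
The two sums have variance at most $2RN^{-1/2}$ and $2N$. By Kolmogorov's inequality, the displayed conditions hold with probability at least $1/2$ for large $N$. By independence, $\tilde\PP(\bigcap_kG_k)\ge e^{-O(N^{3/2}\log N)}$.

On $\bigcap_kG_k$ we have $|q^k-\bar q^k|_*\le(R+1)\delta$ for every $k$, and the sum in \eqref{eq:RN} is $O(\delta N^2)$. Apply Lemma \ref{le:stab} with $\bar x$ as the bounded pattern. It gives $r_N\to0$ such that
\[
\PP(\|x^n-\bar x^n\|\le r_N)\ge e^{-H(\bar q)-o(N^2)}.
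\]
The ball of radius $r_N$ has volume at most $(2er_N)^N\le1$. It therefore contains an increasing vector $\tilde c^N$ with $f_{\tilde a^N}(\tilde c^N)\ge e^{-H(\bar q)-o(N^2)}$. By \eqref{eq:density} and \eqref{eq:usc},
\[
\Lambda_N(\tilde a^N,\tilde c^N)\le\frac{H(\bar q)}{\beta N^2}+\frac12\Sigma(c)-\frac12\langle c-a\rangle+\frac34+o(1).
\]
The rows $\bar x^0,\bar x^n$ are uniformly separated. So \eqref{eq:cost} and Proposition \ref{pr:energy}(ii) give \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:transfer}]
The idea is to use the tilded vectors in a slightly smaller dimension. The remaining entries then absorb all discrepancies, thanks to \ref{A2}. Let $R$ bound the entries of $a^N$. We may assume $\eps\le R$. Fix $0<\tau<\min(1,\eps_0)/3$ and let $N'=\lfloor(1-\tau)N\rfloor$.

Delete the $m$ smallest and the $m$ largest entries of both $\tilde a^{N'}$ and $\tilde c^{N'}$. This leaves vectors $\alpha,\gamma$ of length $K=N'-2m$. If $m=o(N)$ and $m/N\to0$ slowly enough, then $\alpha,\gamma$ converge to $a,c$ at continuity points, and
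\begin{equation}\label{eq:ends}
\liminf_N\alpha_1\ge a(0+),\qquad\limsup_N\gamma_K\le c(1-).
\end{equation}
By Lemma \ref{le:surgery}(i), $p_K(\alpha,\gamma)\ge p_{N'}(\tilde a^{N'},\tilde c^{N'})$.

Define strictly increasing maps $\phi,\chi:\{1,\dots,K\}\to\{1,\dots,N\}$ by
\[
\phi(j)=\max\{j,\lfloor N(j/K-\tau^2)\rfloor\},\qquad\chi(j)=N+1-\phi(K+1-j).
\]
Put $\hat a_j=a^N_{\phi(j)}$ and $\hat c_j=c^N_{\chi(j)}$. We claim that
\begin{equation}\label{eq:dom}
\max_j(\hat a_j-\alpha_j)\le o(1),\qquad\max_j(\gamma_j-\hat c_j)\le o(1).
\end{equation}
Indeed, let $j/K\to s$ along a subsequence. Then $\phi(j)/N\to g(s)=\max\{(1-\tau)s,s-\tau^2\}$. If $s>0$, then $g(s)<s$, so
\[
\limsup\hat a_j\le a(g(s)+)\le a(s-)\le\liminf\alpha_j.
\]
If $s=0$, then $\limsup\hat a_j\le a(0+)\le\liminf\alpha_j$ by \eqref{eq:ends}. The second bound in \eqref{eq:dom} is symmetric. Consequently $p_K(\hat a,\hat c+\eps/2)\ge p_K(\alpha,\gamma)$ for large $N$.

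It remains to pair the unused entries. Let $M=N-K\ge\tau N$, and let $i_1<\dots<i_M$ be the indices outside the range of $\phi$. Those outside the range of $\chi$ are $j_l=N+1-i_{M+1-l}$. The inequality $\phi(j)\le i$ implies $j\le iK/N+1+\tau^2N$. Therefore
\[
l=i_l-\#\{j:\phi(j)\le i_l\}\ge i_lM/N-1-\tau^2N.
\]
Adding the resulting bounds for $i_l$ and $i_{M+1-l}$, we find for large $N$ that
\[
i_l-j_l\le(3+2\tau^2N)N/M\le3\tau N.
\]
By \ref{A2}, $a^N_{i_l}\le c^N_{j_l}$ for every $l$. Lemma \ref{le:surgery}(ii) now yields
\[
p_N(a^N,c^N+\eps)\ge\Bigl(\frac\eps{36R}\Bigr)^{\beta NM}p_K(\hat a,\hat c+\eps/2)
\ge\Bigl(\frac\eps{36R}\Bigr)^{\beta NM}p_{N'}(\tilde a^{N'},\tilde c^{N'}).
\]
Since $M/N\to\tau$, $N'\le N$ and $\Lambda_{N'}\ge0$, it follows that
\[
\limsup_N\Lambda_N(a^N,c^N+\eps)\le\tau\log\frac{36R}\eps+\limsup_N\Lambda_N(\tilde a^N,\tilde c^N).
\]
Letting $\tau\downarrow0$ finishes the proof.
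\end{proof}

\subsection{An example}\label{se:ex}

The variational formula gives explicit two sided bounds near the threshold.

\begin{example}
Let $B_N=-A_N$. Suppose that $A_N$ has no outliers, and that $\mu_A$ has connected support and a density bounded by $\rho$. Then $x_*=0$, and for $0<x<1/\rho$,
\[
0\le I(x)-\Bigl(\frac12\log\frac1x+\frac12\Sigma(a)+\frac14\Bigr)\le\frac12\log\frac{\pi\rho x}{\sin\pi\rho x}.
\]
Indeed, $I(x)=\cI_0(a,a+x)$. Every $X\in\cX(a,a+x)$ has $\iint u_X\le x$. So $\cS(X)\le\log x$ by the bound $\cL\le\log u$ and Jensen's inequality. On the other hand, $a'\ge1/\rho$. Hence $X(t,s)=a(s)+xt$ belongs to $\cX(a,a+x)$, and $\cS(X)\ge\cL(x,1/\rho-x)$. This determines the lower tail rate of $\lambda_{\max}(A_N-UA_NU^*)$ up to an error $O(x^2)$ as $x\downarrow0$.
\end{example}

\section{Large deviations of sums and products}\label{se:main}

We use two known results to locate the zeros of the rate function. Both are needed only for $\beta=2$.
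\begin{itemize}
\item Suppose that the spectra of $A_N,B_N$ lie in the supports of $\mu_A,\mu_B$. Then the spectral measures of the two matrices in \eqref{eq:models} converge almost surely to $\mu_A\boxplus\mu_B$ and $\mu_A\boxtimes\mu_B$. Their largest eigenvalues converge to the right endpoints of the supports of these measures \cite{CM14}.
\item If $F$ is $\ell$-Lipschitz on $SU(N)$ for the Hilbert--Schmidt norm, then $\PP(|F-\E F|\ge t)\le2e^{-\kappa Nt^2/\ell^2}$ for an absolute constant $\kappa>0$ \cite[Theorem 4.4.27]{AGZ10}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The event in (i) is $U^*A_NU\preceq x-B_N$. The event in (ii) is $U^*A_NU\preceq xB_N^{-1}$. Their probabilities are $p_N(a^N,c^N)$, with
\[
c_j^N=x-b^N_{N+1-j}\qquad\text{and}\qquad c_j^N=x/b^N_{N+1-j},
\]
respectively. By \eqref{eq:xstar}, Assumption \ref{ass:main} holds when $x>x_*$ in the first case and when $x>x_*^\times$ in the second. Theorem \ref{thm:conf} gives both limits and their finiteness.

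The function $I$ is nonincreasing because the events increase with $x$. It is convex as a pointwise limit of the convex functions $J_\eps$. Thus it is continuous on $(x_*,\infty)$. The function $I^\times$ is continuous as well. Indeed, changing $x$ by $\delta$ changes $c^N$ by $O(\delta)$ in every coordinate, and $y\mapsto\cI(a,c+y)$ is continuous at $0$ by convexity.

The rate functions depend neither on $\beta$ nor on the approximating sequences. To find their zeros, we may take $\beta=2$, $a_i^N=a((i-\frac12)/N)$ and $b_i^N=b((i-\frac12)/N)$. This choice does not increase the thresholds, and it puts the spectra in the supports. Let $T$ be either matrix in \eqref{eq:models}, and let $E$ be the right endpoint of its limiting spectrum.

If $x>E$, then $\PP(\lambda_{\max}(T)\le x)\to1$, so the rate is zero. The case $x=E$ follows by continuity. If $x<E$, let $F=N^{-1}\Tr(T-x)_+$. Its mean tends to a positive number, and it is $O(N^{-1/2})$-Lipschitz in $U$. The law of $T$ is unchanged if $U$ is taken Haar distributed on $SU(N)$. Therefore
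\[
\PP(\lambda_{\max}(T)\le x)=\PP(F=0)\le2e^{-\kappa'N^2}
\]
for some $\kappa'>0$ and all large $N$, and the rate is positive.
\end{proof}

\appendix

\section{Convergence of the discrete energy}\label{app:energy}

For disjoint sets $I,J\subset\R$ let $\kappa(I,J)=\int_I\int_J(t-t')^{-2}\,\dd t\,\dd t'$. For interlacing $x,y$ put $I_i=[x_i,y_i]$. If $i<j$, then
\[
\kappa(I_i,I_j)=\log\frac{(x_j-x_i)(y_j-y_i)}{(x_j-y_i)(y_j-x_i)}.
\]
Hence
\begin{equation}\label{eq:Wkappa}
\cW(x,y)=\sum_i\log|I_i|-\sum_{i<j}\kappa(I_i,I_j).
\end{equation}
Since $\kappa\ge0$, splitting the indices into blocks and dropping the terms between different blocks can only increase $\cW$. On each block we use the following inequality.

\begin{lemma}\label{le:block}
Let $x_1<y_1<\dots<x_m<y_m$ and $g>0$. Put $D=\sum_i(y_i-x_i)$ and $T=y_m-x_1+g$. Then
\[
\cW(x,y)\le m\,\cL\Bigl(\frac Dm,\frac{T-D}m\Bigr)+\log\frac Tg.
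\]
\end{lemma}

\begin{proof}
Let $\sn z=(T/\pi)\sin(\pi z/T)$. Define $\cW^{\rm per}$ like $\cW$, with every difference $r$ replaced by $\sn r$. Let $E=\bigcup_iI_i$. The product formula for the sine and \eqref{eq:Wkappa} give
\[
\cW-\cW^{\rm per}=\sum_{l\ge1}\kappa(E,E+lT)\le\kappa\bigl([x_1,y_m],[y_m+g,\infty)\bigr)=\log\frac Tg.
\]

Consider $F(z)=\prod_j\sn(z-y_j)/\sn(z-x_j)$. It is $T$-periodic and tends to $e^{\pm\mathrm i\pi D/T}$ as $\operatorname{Im}z\to\pm\infty$. By interlacing, the residue of $F$ at $x_i$ is $-\alpha_i$ and that of $1/F$ at $y_i$ is $\alpha_i'$, with $\alpha_i,\alpha_i'>0$. Integrating $F$ and $1/F$ around a period strip yields
\[
\sum_i\alpha_i=\sum_i\alpha_i'=\frac T\pi\sin\frac{\pi D}T.
\]
Multiplying the residues shows that $2\cW^{\rm per}=\sum_i\log\alpha_i+\sum_i\log\alpha_i'$. The inequality of arithmetic and geometric means then gives
\[
\cW^{\rm per}\le m\log\Bigl(\frac{T}{\pi m}\sin\frac{\pi D}T\Bigr),
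\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:energy}]
For a pattern write $u_i^k=x_i^k-x_i^{k-1}$ and, when $i<N$, $v_i^k=x_{i+1}^{k-1}-x_i^k$.

(i) Pass to a subsequence realizing the upper limit. The functions $X^N(t,s)=x^{\lceil nt\rceil}_{\lceil Ns\rceil}$ are monotone in each variable and lie between $x^0$ and $x^n$. Along a further subsequence they converge in $L^1$ to a bounded function $X$. Interlacing gives $x_i^0\le x_i^k\le x^0_{i+k}$ and $x^n_{i+k-n}\le x_i^k\le x_i^n$ whenever the indices make sense. So $X$ has traces $a$ and $c$. By summation by parts, the positive measures
\[
\mathsf u_N=\frac1N\sum_{k,i}u_i^k\,\delta_{(k/n,i/N)},\qquad
\mathsf v_N=\frac1N\sum_{k,i}v_i^k\,\delta_{(k/n,i/N)}
\]
converge vaguely on the open square to $\mathsf u=\partial_tX$ and $\mathsf v=(\partial_s-\partial_t)X$. Thus $X\in\cX(a,c)$. The total mass of $\mathsf u_N$ is $\langle x^n-x^0\rangle$, which is bounded by a constant $C\ge1$.

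Cut the square into $L^2$ equal cells. Split the indices $k$ and $i$ accordingly, and drop the interactions between different blocks of $i$. The cells touching the boundary have total area $\vartheta\le4/L$. On them we keep only the first sum in \eqref{eq:Wkappa}. By Jensen's inequality, they contribute at most $\vartheta\log(C/\vartheta)+o(1)$ to $\cS_N(x)$.

Let $K$ be the closure of an interior cell. The entries indexed by $K$ are bounded uniformly in $N$. Apply Lemma \ref{le:block} with a fixed $g$ to each time step in $K$, and then use the concavity of $\cL$. The contribution of $K$ is at most
\[
L^{-2}\,\cL\bigl(L^2\mathsf u_N(K)+o(1),\ L^2\mathsf v_N(K)+Lg+o(1)\bigr)+o(1).
\]
Since $K$ is compact, $\limsup\mathsf u_N(K)\le\mathsf u(K)$, and likewise for $\mathsf v$. Let $N\to\infty$ and then $g\downarrow0$. This gives
\[
\limsup_N\cS_N(x)\le\iint_{\text{interior cells}}\cL(u_L,v_L)+\vartheta\log\frac C\vartheta,
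\]
where $u_L=L^2\mathsf u(K)$ and $v_L=L^2\mathsf v(K)$ on $K$.

By Lebesgue's differentiation theorem for measures, $u_L\to u_X$ and $v_L\to v_X$ almost everywhere as $L\to\infty$. Moreover $\cL(u_L,v_L)\le2\sqrt{u_L}$. This bound is uniformly integrable, because $u_L$ is bounded in $L^1$. Fatou's lemma and the upper semicontinuity of $\cL$ give $\limsup_N\cS_N(x)\le\cS(X)\le\cS(a,c)$.

(ii) Uniformly in $k$ and $i$,
\[
Nu_i^k=u_X(k/n,i/N)+O(1/N),\qquad Nv_i^k=v_X(k/n,i/N)+O(1/N).
\]
So the rows interlace strictly for large $N$. In each step $\kappa(I_i,I_{i+d})\le C'/d^2$, with $C'$ depending only on $X$. For fixed $d$, uniformly in $k$ and $i$,
\[
\kappa(I_i,I_{i+d})=-\log(1-\xi^2/d^2)+o(1),\qquad\xi=\frac{u_X}{u_X+v_X}(k/n,i/N).
\]
By the product formula for the sine,
\[
\log u_X+\sum_{d\ge1}\log(1-\xi^2/d^2)=\log\frac{u_X\sin\pi\xi}{\pi\xi}=\cL(u_X,v_X).
\]
The claim follows from \eqref{eq:Wkappa} and dominated convergence.

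(iii) Let $\varphi_\eta$ be a standard mollifier supported in the disc of radius $\eta<1/4$. Put $z_\eta=(2\eta+(1-4\eta)t,\ 2\eta+(1-4\eta)s)$ and
\[
X_\eta(t,s)=(X*\varphi_\eta)(z_\eta)+\eta(t+2s).
\]
The boundary values of $X_\eta$ converge to the traces of $X$. The singular parts of the two derivatives are nonnegative, so
\[
u_{X_\eta}\ge(1-4\eta)(u_X*\varphi_\eta)(z_\eta)+\eta,\qquad
v_{X_\eta}\ge(1-4\eta)(v_X*\varphi_\eta)(z_\eta)+\eta.
\]
In particular $X_\eta$ is regular. The monotonicity of $\cL$ and Jensen's inequality give
\[
\cS(X_\eta)\ge\log(1-4\eta)+(1-4\eta)^{-2}\iint_{[2\eta,1-2\eta]^2}\cL(u_X,v_X)*\varphi_\eta.
\]
Since $\cL(u_X,v_X)$ is integrable, the right side tends to $\cS(X)$.
\end{proof}

\end{document}
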